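# When does the radial hedgehog minimize the Oseen–Frank energy?

Claude

*Autonomous unpublished manuscript*

**Abstract.** The hedgehog $x/|x|$ is linearly stable for the Oseen–Frank energy in the unit ball exactly when $k_1\le k_2+k_3/8$. Whether this condition implies global minimality has been open since Hélein found it in 1987. We prove that it does when $k_3\le \frac43k_2$, and that it does not in general. We also prove that, for any $k_1,k_2$, the hedgehog is the unique minimizer once $k_3$ is large. Finally, we prove the conjecture of Bousquet and Lamy on the stability of $x/|x|$ as a harmonic map, with the sharp constant $1/9$.

## 1. Introduction

Let $B$ be the open unit ball of $\mathbb R^3$, let $h_a(x)=(x-a)/|x-a|$, and let $h=h_0$. Set
$$\mathcal A=\{n\in H^1(B;S^2): n=h\text{ on }\partial B\}.$$
We extend every $n\in\mathcal A$ to $\mathbb R^3$ by $h$. For positive splay, twist and bend constants $k=(k_1,k_2,k_3)$, the Oseen–Frank energy is
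$$E_k(n)=\int_B k_1(\operatorname{div}n)^2+k_2(n\cdot\operatorname{curl}n)^2+k_3|n\times\operatorname{curl}n|^2 .$$
The hedgehog $h$ is a critical point for every $k$. The problem is to decide when it minimizes $E_k$ in $\mathcal A$.

### Previous results

- If $k_1\le k_2$, then $h$ is the unique minimizer. See Brezis–Coron–Lieb [4] for equal constants, and Lin [10] and Ou [12].
- If $k_1>k_2+k_3/8$, then $h$ is not a minimizer (Hélein [8]).
- If $k_1\le k_2+k_3/8$, then $h$ is linearly stable (Cohen–Taylor [5], Kinderlehrer–Ou [9]). Computations of Alouges and Ghidaglia [1] suggested that it might fail to minimize for some of these constants.

The best results in the remaining range are due to Bousquet and Lamy [3]. They show that $h$ is the unique minimizer if $k_1\le k_2+\delta\min(k_2,k_3)$, for a non-explicit $\delta>0$. They reach $\delta=1/8$ only among competitors that are continuous away from the origin. They also conjecture that, for some $c_*>0$,
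$$c_*\inf_{a\in B}\int_B|\nabla n-\nabla h_a|^2\le\int_B|\nabla n|^2-8\pi\qquad\text{for all }n\in\mathcal A. \tag{1}$$
They prove (1) for maps with one singular point, with $c_*=1/21$, and with $c_*=1/9$ if that point is the origin.

### New results

**Theorem 1.** If $k_1\le k_2+\min(k_2/6,\ k_3/8)$, then $h$ is the unique minimizer of $E_k$ in $\mathcal A$. In particular, when $k_3\le\frac43k_2$, the hedgehog minimizes $E_k$ if and only if $k_1\le k_2+k_3/8$.

**Theorem 2.** For any $k_1,k_3>0$, the hedgehog is not a minimizer if $k_2>0$ is small enough. Taking $k_3>8k_1$ shows that linear stability does not imply minimality.

**Theorem 3.** For any $k_1,k_2>0$, the hedgehog is the unique minimizer if $k_3$ is large enough.

**Theorem 4.** For every $n\in\mathcal A$ there is $a\in\overline B$ such that
$$\max\Big\{\frac19\int_{\mathbb R^3}|\nabla n-\nabla h_a|^2,\ \ \frac14\int_{\mathbb R^3}\frac{|n-h_a|^2}{|x-a|^2}\Big\}\le\int_B|\nabla n|^2-8\pi .$$
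Hence (1) holds with $c_*=1/9$. It fails for every larger constant.

Together these give the shape of the phase diagram.

**Corollary 5.** There is a concave nondecreasing function $\Phi:(0,\infty)\to(0,\infty)$ such that $h$ minimizes $E_k$ if and only if
$$k_1\le k_2+k_2\,\Phi(k_3/k_2).$$
There is $t_*\in[4/3,\infty)$ such that $\Phi(t)=t/8$ for $t\le t_*$ and $\Phi(t)<t/8$ for $t>t_*$. As $t\to\infty$, we have $\Phi(t)\to\infty$ and $\Phi(t)/t\to0$.

We do not determine the number $t_*$, or the values of $\Phi$ beyond it.

### Method

We start from the idea that Majumdar, Robbins and Zyskin [11], following [4], used for nematics in polyhedra. Let $D$ be the vector field dual to the pull-back under $n$ of the area form of $S^2$. Then $|\nabla n|^2\ge2|D\cdot\nabla\xi|$ whenever $|\nabla\xi|\le1$, and the fluxes of $D$ are topological. For $\xi=|x-a|$, equality holds for radially constant conformal fields.

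When $n$ has many singularities, spheres about a given point may have degree zero, and then their flux gives no bound. We show that one can always choose $a$ so that almost every sphere about $a$ carries *unsigned* flux at least $4\pi$. The excess energy then controls both the radial derivative and the failure of conformality. A sum-of-squares identity turns this into the sharp threshold. Theorem 2 comes from a separate thin-layer construction.

## 2. Preliminaries

Write $(\nabla n)\xi=(\xi\cdot\nabla)n$ and $b=(n\cdot\nabla)n$, so that $b=-n\times\operatorname{curl}n$. For $n\in\mathcal A$ define the Dirichlet excess, the splay gain and the bend energy:
$$e=\int_B|\nabla n|^2-8\pi,\qquad d=16\pi-\int_B(\operatorname{div}n)^2,\qquad \beta=\int_B|b|^2 .$$
All three vanish for $n=h$.

The null Lagrangian $(\operatorname{div}n)^2-\operatorname{tr}((\nabla n)^2)$ has integral $8\pi$ over $B$ for every $n\in\mathcal A$. Since $|\nabla n|^2=\operatorname{tr}((\nabla n)^2)+|\operatorname{curl}n|^2$, we obtain $\int_B|\operatorname{curl}n|^2=e+d$. Therefore
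$$E_k(n)-E_k(h)=k_2(e-\beta)+k_3\beta-(k_1-k_2)\,d. \tag{2}$$

Suppose a matrix $M$ has range in $n^\perp$, and let $M'$ be its restriction to $n^\perp$. Then, as in [10],
$$(\operatorname{tr}M)^2-\operatorname{tr}(M^2)=2\det M'\le|M'|^2=|M|^2-|Mn|^2. \tag{3}$$
Integrating with $M=\nabla n$ gives $e\ge\beta\ge0$.

Given $a\in\mathbb R^3$, we use the notation
$$r=|x-a|,\qquad\nu=h_a,\qquad v=n-\nu,\qquad u=1-n\cdot\nu=\tfrac12|v|^2=-v\cdot\nu .$$
At infinity, $v=O(r^{-1})$ and $\nabla v=O(r^{-2})$.

The ray from $0$ in direction $\theta$ leaves $B_R(a)$ at distance $R+a\cdot\theta+O(1/R)$. Hence $\int_{B_R(a)}|x|^{-2}=4\pi R+o(1)$ as $R\to\infty$, and
$$\int_{B_R(a)}|\nabla n|^2=8\pi R+e+o(1),\qquad\int_{B_R(a)}(\operatorname{div}n)^2=16\pi R-d+o(1). \tag{4}$$

From $\nabla\nu=(I-\nu\otimes\nu)/r$ we get
$$\nabla\nu:\nabla v=\frac{\operatorname{div}v+\partial_ru}{r},\qquad
\frac{\operatorname{div}v}{r}=\operatorname{div}\frac vr-\frac u{r^2},\qquad
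\frac{\partial_ru}{r}=\operatorname{div}\frac{u\nu}r-\frac u{r^2}. \tag{5}$$
The fields $v/r$ and $u\nu/r$ lie in $W^{1,1}_{\rm loc}(\mathbb R^3)$, and their fluxes through $\partial B_R(a)$ are $O(1/R)$. Inserting $n=\nu+v$ in (4) therefore gives, for every $a$,
$$e=\int_{\mathbb R^3}\Big(|\nabla v|^2-\frac{2|v|^2}{r^2}\Big),\qquad d=\int_{\mathbb R^3}\Big(\frac{2|v|^2}{r^2}-(\operatorname{div}v)^2\Big). \tag{6}$$

We also use the standard identities, valid for $v\in L^6(\mathbb R^3)$ with $\nabla v\in L^2$:
$$\int\operatorname{tr}((\nabla v)^2)=\int(\operatorname{div}v)^2,\qquad\int|\nabla v|^2=\int(\operatorname{div}v)^2+\int|\operatorname{curl}v|^2. \tag{7}$$

## 3. Choosing a centre

Define $D=D(n)\in L^1_{\rm loc}$ by
$$D\cdot(\xi\times\eta)=n\cdot(\partial_\xi n\times\partial_\eta n)\qquad(\xi,\eta\in\mathbb R^3).$$

**Lemma 6.** For every $n\in\mathcal A$ there is a point $a\in\overline B$ such that
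$$\int_{\partial B_r(a)}|D\cdot h_a|\,d\mathcal H^2\ge4\pi\qquad\text{for a.e. }r>0. \tag{8}$$

We call such a point a *centre* of $n$. The proof uses the uncrossing of cuts, a standard device in network flow theory [6, 13]. A related graph-theoretic lemma (see [7]) enters the original proof of minimality in [4].

*Proof.* **Step 1: finitely many singularities.** Suppose $n$ is smooth on $\mathbb R^3\setminus\Sigma$, where $\Sigma=\{p_1,\dots,p_m\}\subset B$. Then $\operatorname{div}D=0$ off $\Sigma$. The flux of $D$ through a small sphere about $p_i$ is $4\pi q_i$, where the degrees $q_i$ are integers with $\sum q_i=1$.

Suppose that no $p_i$ is a centre. Then each $p_i$ is the centre of a ball $B_i$ whose boundary misses $\Sigma$ and carries unsigned flux less than $4\pi$. Divide $\bigcup B_i$ into finitely many *cells*, two points lying in the same cell if they belong to the same balls.

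Let $\Gamma=\bigcup\partial B_i$. Almost every point of $\Gamma$ lies on exactly one sphere. At such a point let $\mathbf N$ be the outer normal of that sphere, and let $[f]$ denote the inner value of $f$ minus its outer value. For a union of cells $U$ put
$$\operatorname{cap}U=\int_\Gamma\big|[1_U]\big|\,|D\cdot \mathbf N|,\qquad q(U)=\sum_{p_i\in U}q_i .$$
The divergence theorem gives $4\pi q(U)=\int_\Gamma[1_U]\,D\cdot \mathbf N$. Since $q(U)$ is an integer,
$$\operatorname{cap}U<4\pi\quad\Longrightarrow\quad q(U)=0. \tag{9}$$

The positive and negative parts of $f=1_U-1_V$ are $1_{U\setminus V}$ and $1_{V\setminus U}$. Moreover $|[f^+]|+|[f^-]|=|[f]|\le|[1_U]|+|[1_V]|$. Hence
$$\operatorname{cap}(U\setminus V)+\operatorname{cap}(V\setminus U)\le\operatorname{cap}U+\operatorname{cap}V. \tag{10}$$

Consider all families $U_1,\dots,U_m$ of possibly empty unions of cells that cover $\Sigma$ and satisfy $\operatorname{cap}U_i<4\pi$ for all $i$. The balls $B_i$ form one such family. Choose one with the least total number of cells, counted with multiplicity.

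Suppose two members $U_i,U_j$ share a cell. By (10), after exchanging $i$ and $j$ if necessary, $\operatorname{cap}(U_i\setminus U_j)<4\pi$. Replacing $U_i$ by $U_i\setminus U_j$ gives a smaller family, which is impossible. So the $U_i$ are disjoint. Now (9) gives $1=\sum_i q(U_i)=0$, a contradiction.

**Step 2: approximation.** The maps of Step 1 are dense in $\mathcal A$. This is essentially the theorem of Bethuel and Zheng [2]. We recall the usual projection argument.

Choose smooth maps $w_j:\mathbb R^3\to\mathbb R^3$, equal to $h$ outside $B$, that converge to $n$ in $H^1(B)$ and almost everywhere. For $|p|<1/4$, let $\Pi_p(y)$ be the point where the ray from $p$ through $y$ meets $S^2$. Then $\Pi_p$ is the identity on $S^2$, and $|\nabla\Pi_p(y)|\le C/|y-p|$.

The sets $Z_j=\{|w_j|\le1/2\}$ have measure tending to zero, so
$$\int_{|p|<1/4}\int_{Z_j}|\nabla(\Pi_p\circ w_j)|^2\,dx\,dp\le C\int_{Z_j}|\nabla w_j|^2\to0 .$$
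Off $Z_j$, the matrices $\nabla\Pi_p(w_j)$ are bounded and converge almost everywhere to $\nabla\Pi_p(n)$. Also $\nabla\Pi_p(n)\nabla n=\nabla n$. Consequently
$$\int_{|p|<1/4}\|\Pi_p\circ w_j-n\|_{H^1(B)}^2\,dp\to0.$$
By Sard's theorem we can choose, for each $j$, a regular value $p$ of $w_j$ so that $n_j=\Pi_p\circ w_j\to n$ in $H^1(B)$. These maps are as in Step 1.

Let $a_j$ be a centre of $n_j$, and pass to a subsequence with $a_j\to a\in\overline B$. Then $D(n_j)\to D(n)$ in $L^1_{\rm loc}$, and $h_{a_j}\to h_a$ boundedly almost everywhere. So for all $0<r_1<r_2$,
$$\int_{r_1<|x-a|<r_2}|D(n)\cdot h_a|\ge4\pi(r_2-r_1).$$
Differentiation gives (8). ∎

Combining (4) and (8), every centre $a$ satisfies
$$\int_{\mathbb R^3}\big(|\nabla n|^2-2|D\cdot\nu|\big)\le e. \tag{11}$$
The integrand is at least $|\partial_rn|^2$, because $|D\cdot\nu|$ is the absolute Jacobian of $n$ on spheres about $a$.

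## 4. Proof of Theorem 4

Let $a$ be a centre of $n$. We can now use Hardy's inequality, as is done in [3] for maps singular only at the origin. Since $\partial_rv=\partial_rn$, Hardy's inequality on rays and (11) give
$$\int\frac{|v|^2}{r^2}\le4\int|\partial_rv|^2\le4e .$$
By (6), $\int|\nabla v|^2\le9e$. This proves the stated estimate. It implies (1) with $c_*=1/9$, because $a\mapsto h_a$ is continuous into $H^1(B)$. From (6) we also record
$$d\le8e. \tag{12}$$

Suppose that (1) holds with some $c_*>1/9$. Fix $n\in\mathcal A$ and apply (1) to $x\mapsto n(Rx)$, with $R>1$. After rescaling we obtain points $a_R$ such that
$$c_*\int_{B_R(0)}|\nabla n-\nabla h_{a_R}|^2\le e(n).$$
If $|a_R|\to\infty$ along a sequence $R\to\infty$, we would get $\nabla n\in L^2(\mathbb R^3)$, which is false. So a subsequence converges to some point $a$, and $c_*\int_{\mathbb R^3}|\nabla(n-h_a)|^2\le e(n)$.

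By (7), this integral is at least $\int|\operatorname{curl}n|^2=e+d$. Thus $d\le(c_*^{-1}-1)e$ on $\mathcal A$, where $c_*^{-1}-1<8$. By (2), $h$ then minimizes $E_{(1+\lambda,1,1)}$ for some $\lambda>1/8$. This contradicts Hélein's theorem. ∎

## 5. Proof of Theorem 1

Inequality (12) already gives the sharp threshold when $k_3\le k_2$. To go further we use the part of (11) that measures the failure of conformality.

**Lemma 7.** Let $n,\nu$ be unit vectors, $c=n\cdot\nu$, and let $M$ be a $3\times3$ matrix with range in $n^\perp$. Let $J$ be the absolute value of the determinant of $M:\nu^\perp\to n^\perp$. Then
$$(\operatorname{tr}M-2)^2+2|Mn|^2+6\big(|M|^2-2J\big)-4\,\nu\cdot M\nu\ \ge\ \tfrac56(1-|c|)^2 .$$

*Proof.* Put $s=\sqrt{1-c^2}$, and choose a unit vector $t\perp\nu$ with $n=c\nu-st$. Let $f=s\nu+ct$ and $w=\nu\times t$. Then $(t,w)$ and $(f,w)$ are orthonormal bases of $\nu^\perp$ and $n^\perp$, and $\nu=cn+sf$. Set
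$$X=f\cdot M\nu,\qquad P=f\cdot Mt,\qquad Q=w\cdot Mw .$$
Then
$$\operatorname{tr}M=sX+cP+Q,\qquad|Mn|^2\ge(cX-sP)^2,\qquad\nu\cdot M\nu=sX .$$
Since $J=|PQ-(w\cdot Mt)(f\cdot Mw)|$, we also have $|M|^2-2J\ge X^2+(|P|-|Q|)^2$. So the left side in the lemma is at least
$$G=(sX+cP+Q-2)^2+2(cX-sP)^2+6X^2+6(|P|-|Q|)^2-4sX .$$

Both $G$ and $|c|$ are unchanged under $(c,P)\mapsto(-c,-P)$. We may therefore assume $PQ\ge0$, so that $(|P|-|Q|)^2=(P-Q)^2$. With $\gamma=1-c$, we claim that
$$G=(sX+cP+Q-2+\gamma)^2+2\Big(cX-sP+\frac s2\Big)^2+6\Big(X-\frac s2\Big)^2+6\Big(P-Q+\frac\gamma6\Big)^2+\frac56\gamma^2 .$$
Indeed, the right side minus $G$ equals
$$2s(\gamma+c-1)X+2\big(\gamma(1+c)-s^2\big)P+2\big(s^2-\gamma(2-\gamma)\big)=0 .$$
Since $\gamma\ge1-|c|$, the lemma follows. ∎

**Proposition 8.** Every $n\in\mathcal A$ satisfies $d\le6e+2\beta$, with equality only for $n=h$.

*Proof.* Let $a$ be a centre of $n$. Apply Lemma 7 with $M=r\nabla n$ and divide by $r^2$. Since $\nu\cdot\partial_rn=-\partial_ru$, the last identity in (5) gives
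$$(\operatorname{div}v)^2-\frac{2|v|^2}{r^2}+2|b|^2+6\big(|\nabla n|^2-2|D\cdot\nu|\big)+4\operatorname{div}\frac{u\nu}{r}\ \ge\ \frac56\,\frac{(1-|n\cdot\nu|)^2}{r^2}.$$
Integrate over $B_R(a)$ and let $R\to\infty$. Using (6), (11) and the fact that $b=0$ outside $B$, we get
$$-d+2\beta+6e\ \ge\ \frac56\int_{\mathbb R^3}\frac{(1-|n\cdot\nu|)^2}{r^2}.$$
If the left side vanishes, the $H^1_{\rm loc}$ function $n\cdot\nu$ takes only the values $\pm1$, so it is constant. It tends to $1$ at infinity, hence $n=h_a$. As $n=h$ outside $B$, this forces $a=0$. ∎

*Proof of Theorem 1.* The case $k_1\le k_2$ is known [10, 12]. If $\lambda=k_1-k_2>0$, rewrite (2) as
$$E_k(n)-E_k(h)=(k_2-6\lambda)(e-\beta)+(k_3-8\lambda)\beta+\lambda(6e+2\beta-d).$$
All three terms are nonnegative, and the last is positive unless $n=h$. If $k_3\le\frac43k_2$, then $\min(k_2/6,k_3/8)=k_3/8$, and the converse is Hélein's theorem. ∎

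## 6. Proof of Theorem 2

**Proposition 9.** For every $K>0$ there is $n\in\mathcal A$ with $d>K\beta$. It can be chosen locally Lipschitz away from $0$, and equal to $h$ outside a compact subset of $B\setminus\{0\}$.

This implies Theorem 2. Indeed, for $K=k_3/k_1$, formula (2) reads
$$E_k(n)-E_k(h)=k_1(K\beta-d)+k_2(e+d-\beta),$$
which is negative for small $k_2$.

The idea of the construction is that a longer fan of straight lines has less splay. Inside a thin layer around a plane through the origin, we insert a fan whose apex lies beyond the origin. It is joined to the hedgehog by rotating the director parallel to the layer. The rapid variation across the layer produces no large splay or bend.

*Proof.* By (6) with $a=0$ and by scaling, it suffices to find a unit field $n=h+v$ on $\mathbb R^3$, with $v$ Lipschitz and compactly supported in $\mathbb R^3\setminus\{0\}$, such that
$$I(n):=\int_{\mathbb R^3}\Big((\operatorname{div}v)^2-\frac{2|v|^2}{|x|^2}+K|b|^2\Big)<0. \tag{13}$$

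**Step 1: a planar functional.** For $y\in\mathbb R^2$ write $\rho=|y|$ and $\hat y=y/\rho$. For a weight $H>0$ and a planar unit field $m$, define
$$j(H,m)=\frac{\big(\operatorname{div}(Hm)-2H/\rho\big)^2}{H}-\frac{2H|m-\hat y|^2}{\rho^2}+KH|(m\cdot\nabla)m|^2 .$$
If $H=A^2$ is allowed to vanish, the first term means $(2m\cdot\nabla A+A\operatorname{div}m-2A/\rho)^2$. Note that $j(H,\hat y)=0$ wherever $y\cdot\nabla H=H$. Expanding the square gives
$$j(H,m)=\frac{(\operatorname{div}(Hm))^2}{H}-4\operatorname{div}\frac{Hm}{\rho}+KH|(m\cdot\nabla)m|^2. \tag{14}$$

Let $p=(-1,1)$. Choose a nonzero $\alpha\in C^\infty(S^1)$ supported in the arc $\{(\cos t,\sin t):0<t<\pi/4\}$. Every $\theta$ in this arc satisfies $p\cdot\theta<0$. Fix a smooth function $\chi:[0,\infty)\to[0,1]$ with $\chi=1$ on $[0,1]$ and $\chi=0$ on $[2,\infty)$. For large $R$ put
$$Y=y-\chi(\rho/R)\,p,\qquad m=\frac Y{|Y|},\qquad A=A_0(Y),\quad\text{where }A_0(Y)=|Y|^{1/2}\alpha\Big(\frac Y{|Y|}\Big).$$
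The function $A$ vanishes near the origin. We compute $\int j(A^2,m)$ over three regions.

*The disc $\rho<R$.* Use polar coordinates $y=p+\ell\theta$, with $0<\ell<L(\theta)$ and $L(\theta)=R-p\cdot\theta+O(1/R)$. Here $m=\theta$ and $A^2=\ell\alpha(\theta)^2$. By (14),
$$j(A^2,m)=\frac{4\alpha^2}{\ell}\Big(1-\partial_\ell\frac{\ell^2}\rho\Big).$$
Therefore
$$\int_{\rho<R}j(A^2,m)=4\int_{S^1}\alpha^2\Big(L-\frac{L^2}R\Big)=4\int_{S^1}\alpha(\theta)^2\,p\cdot\theta+O(1/R).$$

*The annulus $R<\rho<2R$.* Here $Y=y+O(1)$ and $\nabla Y=I+O(R^{-1})$. By homogeneity,
$$m-\hat y=O(R^{-1}),\qquad\nabla(m-\hat y)=O(R^{-2}),$$
$$A-A_0(y)=O(R^{-1/2}),\qquad\nabla\big(A-A_0(y)\big)=O(R^{-3/2}).$$
Each of the three squared quantities in $j$ vanishes for the pair $(A_0(y)^2,\hat y)$. Hence $j(A^2,m)=O(R^{-3})$, and the annulus contributes $O(1/R)$.

*The region $\rho>2R$.* Here $j(A^2,m)=0$.

We can thus fix $R$ so large that $\int_{\mathbb R^2}j(A^2,m)<0$.

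**Step 2: making the planar data smooth and the weight positive.** Multiply $A$ by $1-\chi(|y-p|/\delta)$. On $\{|y-p|<2\delta\}$ the density $j$ is $O(1/|y-p|)$ both before and after this change. So the integral changes by $O(\delta)$, and stays negative for small $\delta$.

Now $A$ is smooth, and its support lies in the open set $O=\{y_2>0,\ Y_2>0\}$. On $O$ the function $\arg Y-\arg y$ is smooth, and it vanishes for $\rho\ge2R$. Multiply it by a cutoff in $C_c^\infty(O)$ that equals $1$ near $\operatorname{supp}A\cap\{\rho\le2R\}$. This gives $\psi\in C_c^\infty(\mathbb R^2\setminus\{0\})$ with $m=\mathcal R_\psi\hat y$ near $\operatorname{supp}A$, where $\mathcal R_\psi$ is rotation by the angle $\psi$. Redefine $m=\mathcal R_\psi\hat y$ everywhere. This does not change $j(A^2,m)$.

Next let $H=A^2+\eta\rho$ with $\eta>0$. The Cauchy–Schwarz inequality, applied to the first term of $j$, gives
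$$j(H,m)\le j(A^2,m)+\eta\,j(\rho,m).$$
The function $j(\rho,m)$ is smooth and compactly supported. So for small $\eta$ we have a smooth weight $H>0$ on $\mathbb R^2\setminus\{0\}$ with $\int j(H,m)<0$. There is a compact annulus $Z\subset\mathbb R^2\setminus\{0\}$ outside which $\psi=0$ and $y\cdot\nabla H=H$.

The function
$$F(\lambda)=\int_Zj(H,\mathcal R_{\lambda\psi}\hat y)\,dy$$
is bounded on $[0,1]$, and $F(1)<0$. Choose $\lambda\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on so much of $(-1,1)$ that
$$\int_{-1}^1F(\lambda(\sigma))\,d\sigma<0. \tag{15}$$
Put $X(y,\sigma)=\mathcal R_{\lambda(\sigma)\psi(y)}\,y$ and $m_\sigma=X(\cdot,\sigma)/\rho$.

**Step 3: the thin layer.** Write $x=(y,z)$, and take $\varepsilon>0$ so small that $\varepsilon H\le1$ on $Z$. Let
$$\sigma=\frac z{\varepsilon H(y)},\qquad T(\sigma)=\max(-1,\min(\sigma,1)).$$
Define
$$N=\Big(X(y,\sigma),\ \ z+\varepsilon\,\chi(|z|)\,T(\sigma)\big(X(y,\sigma)\cdot\nabla H-H\big)\Big),\qquad n=\frac N{|N|}.$$
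Outside $Z\times[-2,2]$ this formula gives $N=x$, and we also set $N=x$ on the axis $y=0$. Since $|N|\ge\rho$, the field $v=n-h$ is Lipschitz and supported in $Z\times[-2,2]$.

Where $|\sigma|>1$, we have $X=y$ and $T=\pm1$. There $N-x$ and its gradient are $O(\varepsilon)$, and so are $v$, $\nabla v$ and $b$. This region contributes $O(\varepsilon^2)$ to $I(n)$.

In the layer $\{y\in Z,\ |\sigma|<1\}$ we have
$$N=(X,\ \varepsilon\sigma X\cdot\nabla H),\qquad\nabla\sigma=\Big(-\frac{\sigma\nabla H}H,\ \frac1{\varepsilon H}\Big).$$
Thus $N\cdot\nabla\sigma=0$. So $N\cdot\nabla$ acts on functions of $(y,\sigma)$ as $X\cdot\nabla_y$, with derivatives in $y$ taken at fixed $\sigma$. Also
$$\operatorname{div}N=\operatorname{div}_yX-\frac{\sigma\,\partial_\sigma X\cdot\nabla H}{H}+\frac{X\cdot\nabla H+\sigma\,\partial_\sigma X\cdot\nabla H}{H}=\frac{\operatorname{div}_y(HX)}H .$$

As functions of $(y,\sigma)$, we have $|N|=\rho+O(\varepsilon^2)$ and $n=(m_\sigma,0)+O(\varepsilon)$ in $C^1$. Hence, uniformly in the layer,
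$$\operatorname{div}n=\frac{\operatorname{div}_y(Hm_\sigma)}H+O(\varepsilon),\qquad b=\big((m_\sigma\cdot\nabla_y)m_\sigma,\,0\big)+O(\varepsilon).$$
There we also have $v=(m_\sigma-\hat y,0)+O(\varepsilon)$ and $|x|=\rho+O(\varepsilon^2)$. Since $\operatorname{div}v=\operatorname{div}n-2/|x|$ and $dx=\varepsilon H\,dy\,d\sigma$, we conclude that
$$I(n)=\varepsilon\int_{-1}^1F(\lambda(\sigma))\,d\sigma+O(\varepsilon^2).$$
By (15), inequality (13) holds for small $\varepsilon$. ∎

## 7. Proof of Theorem 3

**Proposition 10.** For every $\eta>0$ there is $K$ such that $d\le\eta e+K\beta$ on $\mathcal A$.

*Proof.* Otherwise there are $n_j\in\mathcal A$ with $d_j>\eta e_j+j\beta_j$. By (12), $e_j>0$ and $\beta_j\le8e_j/j$. Let $a_j$ be a centre of $n_j$, and set
$$m_j(x)=n_j(a_j+e_jx),\qquad v_j=m_j-h,\qquad u_j=\tfrac12|v_j|^2,\qquad b_j=(m_j\cdot\nabla)m_j .$$
From now on $r=|x|$, and integrals are over $\mathbb R^3$ unless indicated. The estimates of Section 4 and (6) give
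$$\int|\nabla v_j|^2\le9,\qquad\int\frac{|v_j|^2}{r^2}\le4,\qquad\int|b_j|^2\le\frac8j,\qquad\int\Big(\frac{2|v_j|^2}{r^2}-(\operatorname{div}v_j)^2\Big)>\eta .$$
By Sobolev's inequality, $v_j$ is bounded in $L^6$. Along a subsequence, $v_j\to v$ almost everywhere and $\nabla v_j\rightharpoonup\nabla v$ in $L^2$. The limit $m=h+v$ is a unit field with $(m\cdot\nabla)m=0$. Moreover $v\in L^6$ and $v/r\in L^2$.

**Step 1: no loss at infinity.** We have $m_j\cdot\nabla u_j=v_j\cdot b_j-(2u_j-u_j^2)/r$. It follows that
$$\frac{u_j}{r^2}=\frac{2u_j^2}{r^2}+\frac{u_j\operatorname{div}v_j}{r}+\frac{v_j\cdot b_j}r-\operatorname{div}\frac{u_jm_j}{r}. \tag{16}$$
By Hölder's inequality,
$$\int_{r>R}\frac{u_j^2}{r^2}\le\|v_j\|_{L^6}^4\Big(\int_{r>R}r^{-6}\Big)^{1/3}\le\frac CR .$$
Multiply (16) by the cutoff that equals $0$ for $r\le R$, equals $\log(r/R)/\log R$ for $R\le r\le R^2$, and equals $1$ for $r\ge R^2$. Then integrate. There is no boundary term at infinity, since $u_j=O(r^{-2})$ for each $j$. We obtain, with $C$ independent of $j$ and of $R\ge2$,
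$$\int_{r>R^2}\frac{u_j}{r^2}\le C\Big(\frac1{\sqrt R}+\frac1{\sqrt j}+\frac1{\log R}\Big).$$
On bounded sets, $|v_j|^2/r^2$ converges in $L^1$ by dominated convergence. Hence $\int|v_j|^2/r^2\to\int|v|^2/r^2$. By weak lower semicontinuity,
$$2\int\frac{|v|^2}{r^2}-\int(\operatorname{div}v)^2\ge\eta. \tag{17}$$

**Step 2: the limit is curl-free.** Let $\omega=\operatorname{curl}m=\operatorname{curl}v\in L^2$. Since $m$ has no bend, $\omega=\tau m$ for a scalar $\tau\in L^2$. Given $\varphi\in C_c^\infty(B_L(0))$, define
$$g(x)=-\int_0^\infty\varphi\big(x+s\,m(x)\big)\,ds .$$
This is a smooth function of $(x,m(x))$, so it belongs to $H^1_{\rm loc}$. It is also bounded. The chain rule and $(m\cdot\nabla)m=0$ give $m\cdot\nabla g=\varphi$.

If $|x|>L$ and $g(x)\ne0$, then $m(x)\cdot x<0$, so $|v(x)|\ge1$. Thus $|g|\le C|v|$ outside $B_L(0)$. Test $\operatorname{div}\omega=0$ against $\chi(r/R)\,g$, with $R>L$ and $\chi$ as in Section 6. This gives
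$$\Big|\int\tau\varphi\Big|\le C\int_{r>R}|\omega|\,\frac{|v|}r\longrightarrow0\qquad(R\to\infty).$$
Hence $\tau=0$. By (7), $\int(\operatorname{div}v)^2=\int|\nabla v|^2$.

**Step 3: contradiction.** Let $\mathcal Q(M)=|M|^2+\operatorname{tr}(M^2)-(\operatorname{tr}M)^2$. Then $\mathcal Q(\nabla h)=0$, and $\mathcal Q(\nabla m)\ge0$ by (3). With $u=|v|^2/2$, the identities (5) give
$$0\le\mathcal Q(\nabla m)=\mathcal Q(\nabla v)+\frac{4\partial_ru}r=\mathcal Q(\nabla v)-\frac{2|v|^2}{r^2}+4\operatorname{div}\frac{uh}r .$$
Since $u/r^2\in L^1$, the flux $R^{-1}\int_{\partial B_R(0)}u$ tends to zero along some sequence $R\to\infty$. Integrating over these balls and using (7) and Step 2, we get
$$2\int\frac{|v|^2}{r^2}\le\int|\nabla v|^2=\int(\operatorname{div}v)^2 .$$
This contradicts (17). ∎

*Proof of Theorem 3.* We may assume $\lambda=k_1-k_2>0$. Apply Proposition 10 with $\eta=k_2/(2\lambda)$. By (2),
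$$E_k(n)-E_k(h)\ge\tfrac12k_2\,e+(k_3-k_2-\lambda K)\beta .$$
For $k_3\ge k_2+\lambda K$, the right side is positive unless $e=0$. By Theorem 4, $e=0$ forces $n=h_a$ for some $a$, and hence $n=h$. ∎

## 8. Proof of Corollary 5

Define
$$\Phi(t)=\inf\Big\{\frac{(e-\beta)+t\beta}{d}\ :\ n\in\mathcal A,\ d(n)>0\Big\}.$$
The set is nonempty by Proposition 9. For $k_1>k_2$, the stated criterion for minimality follows from (2). For $k_1\le k_2$, it is the result of [10, 12].

As an infimum of affine functions with nonnegative coefficients, $\Phi$ is concave and nondecreasing, and $\Phi(t)/t$ is nonincreasing. In particular $\Phi$ is continuous on $(0,\infty)$.

Theorem 1 and Hélein's theorem give
$$\min(1/6,\ t/8)\le\Phi(t)\le t/8 .$$
Proposition 9 gives $\Phi(t)/t\to0$, and Theorem 3 gives $\Phi(t)\to\infty$. Therefore $\{t:\Phi(t)=t/8\}$ is an interval $(0,t_*]$ with $4/3\le t_*<\infty$. ∎

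## References

1. F. Alouges, J.-M. Ghidaglia, *Minimizing Oseen–Frank energy for nematic liquid crystals: algorithms and numerical results*, Ann. Inst. H. Poincaré Phys. Théor. 66 (1997), 411–447.
2. F. Bethuel, X. Zheng, *Density of smooth functions between two manifolds in Sobolev spaces*, J. Funct. Anal. 80 (1988), 60–75.
3. P. Bousquet, X. Lamy, *On the minimality of the radial singularity in nematic liquid crystals*, arXiv:2609.36972 (2026).
4. H. Brezis, J.-M. Coron, E. H. Lieb, *Harmonic maps with defects*, Comm. Math. Phys. 107 (1986), 649–705.
5. R. Cohen, M. Taylor, *Weak stability of the map $x/|x|$ for liquid crystal functionals*, Comm. Partial Differential Equations 15 (1990), 675–692.
6. R. E. Gomory, T. C. Hu, *Multi-terminal network flows*, J. SIAM 9 (1961), 551–570.
7. Y. O. Hamidoune, M. Las Vergnas, *Local edge-connectivity in regular bipartite graphs*, J. Combin. Theory Ser. B 44 (1988), 370–371.
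8. F. Hélein, *Minima de la fonctionnelle énergie libre des cristaux liquides*, C. R. Acad. Sci. Paris Sér. I 305 (1987), 565–568.
9. D. Kinderlehrer, B. Ou, *Second variation of liquid crystal energy at $x/|x|$*, Proc. Roy. Soc. London A 437 (1992), 475–487.
10. F.-H. Lin, *A remark on the map $x/|x|$*, C. R. Acad. Sci. Paris Sér. I 305 (1987), 529–531.
11. A. Majumdar, J. M. Robbins, M. Zyskin, *Elastic energy of liquid crystals in convex polyhedra*, J. Phys. A 37 (2004), L573–L580.
12. B. Ou, *Uniqueness of $x/|x|$ as a stable configuration in liquid crystals*, J. Geom. Anal. 2 (1992), 183–194.
13. M. W. Padberg, M. R. Rao, *Odd minimum cut-sets and $b$-matchings*, Math. Oper. Res. 7 (1982), 67–80.
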